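\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the $L^{20/7}$ regularity criterion for suitable weak solutions to the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiu, Wang and Zhou proved that a suitable weak solution of the 3D Navier--Stokes equations is bounded near the origin if
$$
\|u\|_{L^{20/7}(Q(1))}<\varepsilon,
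$$
whatever the size of the pressure. We give a short direct proof. The velocity is the sum of a homogeneous Stokes flow and the Oseen potential of $u\otimes u$, and one use of the local energy inequality shows that the potential is quadratically small. This gives a closed decay inequality for the scaled $L^{20/7}$ norm of $u$, from which boundedness follows. No other regularity criterion is invoked.
\end{abstract}

\section{Introduction}

Consider the three-dimensional incompressible Navier--Stokes equations
\begin{equation}\label{NS}
u_t-\Delta u+u\cdot\nabla u+\nabla\Pi=0,\qquad \Div u=0,
\end{equation}
for a velocity $u$ and a pressure $\Pi$. Our subject is the interior regularity of suitable weak solutions, that is, weak solutions which satisfy a local energy inequality (see Definition \ref{suitable}). For $z=(x,t)$ we put $Q(z,r)=B(x,r)\times(t-r^2,t)$, and we omit the center when it is the origin. The space $L^p(-r^2,0;L^q(B(r)))$ is abbreviated to $L^{p,q}(Q(r))$.

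The theory of Caffarelli, Kohn and Nirenberg \cite{CKN} rests on $\varepsilon$-regularity criteria. In the version of Lin \cite{Lin}, $u$ is bounded near the origin when $\|u\|_{L^3(Q(1))}+\|\Pi\|_{L^{3/2}(Q(1))}$ is small. The exponents were lowered by Guevara and Phuc \cite{GP} and by He, Wang and Zhou \cite{HWZ}. Wolf \cite{Wolf} used a local pressure projection to show that smallness of $\|u\|_{L^3(Q(1))}$ alone is enough; see also Chae and Wolf \cite{CW}. Jiu, Wang and Zhou \cite{JWZ} then replaced $3$ by $20/7$. Their proof consists of a Caccioppoli inequality, obtained by iteration over radii, an induction with backward heat kernels, a Campanato estimate for the pressure, and Serrin's criterion.

Wider ranges of exponents are now known. Wang, Wu and Zhou \cite{WWZ} reached every exponent above $5/2$ by refining that scheme. Kwon \cite{Kwon} treated mixed norms by passing to a Navier--Stokes system with drift and force, for which he proved an oscillation lemma by compactness. Li, Wang and Zhou \cite{LWZ} enlarged his range, starting again from Wolf's projection. Albritton, Barker and Prange \cite{ABP} found a concise proof of a criterion without pressure through weak--strong uniqueness, but it requires smallness in $L^4(Q(1))$.

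Our aim is a simpler proof of the theorem of \cite{JWZ}; we do not pursue the wider ranges. It is based on the following decay estimate, in which only one norm of $u$ appears.

\begin{prop}\label{decay}
There is an absolute constant $C_0$ such that every suitable weak solution in $Q(1)$ with $\|u\|_{L^{20/7}(Q(1))}\le1$ satisfies, for $0<\theta\le 1/2$,
\begin{equation}\label{eq:decay}
\|u\|_{L^{20/7}(Q(\theta))}\le C_0\,\theta^{21/20}\|u\|_{L^{20/7}(Q(1))}+C_0\|u\|_{L^{20/7}(Q(1))}^2 .
\end{equation}
\end{prop}

The power $21/20$ exceeds the power $3/4$ dictated by scaling. Hence \eqref{eq:decay} can be iterated, and we obtain the criterion.

\begin{theorem}\label{main}
There is an absolute constant $\varepsilon>0$ with the following property. If $(u,\Pi)$ is a suitable weak solution of \eqref{NS} in $Q(1)$ and
\begin{equation}\label{small}
\|u\|_{L^{20/7}(Q(1))}<\varepsilon,
\end{equation}
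then $u\in L^\infty(Q(1/4))$.
\end{theorem}

\begin{remark}
This is the main theorem of \cite{JWZ}, where the conclusion is stated on $Q(1/16)$. The local energy inequality may be assumed either in the classical form or in Wolf's form.
\end{remark}

Let us explain where the saving comes from. In \cite{Wolf,JWZ,WWZ,Kwon,LWZ} a harmonic field is subtracted from $u$, and what remains is in general as large as $u$. We subtract a homogeneous Stokes flow $w$, chosen so that $v=u-w$ is the whole-space Oseen potential of $u\otimes u$, and we repeat this choice at every scale. Both $v$ and its pressure are then quadratic in $u$. The local energy inequality with one fixed cut-off gives the second term of \eqref{eq:decay}, and the boundedness of $w$ in space gives the first. Neither pressure nor energy has to be carried from one scale to the next, and no compactness is needed. Apart from elementary facts on the heat and Laplace equations and the Sobolev inequality, we quote only the Calder\'on--Zygmund theorem and the pointwise bound for the Oseen kernel.

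Several ingredients come from earlier work. Splitting $u$ into a forced and a homogeneous Stokes flow is a standard device; in the present context see Seregin \cite{Seregin} and \cite{ABP}, who work in bounded domains. The absorption of one factor in $L^{10/3}$, which produces the exponent $20/7$, is taken from \cite{JWZ}. Lemma \ref{stokes} is a known estimate in the spirit of Serrin \cite{Serrin}; compare the appendix of \cite{CSTY}. Lemma \ref{defect} is the cross-testing computation of weak--strong uniqueness, and related statements appear in \cite{CLM,Kwon}. Boundedness under a subcritical Morrey condition is due to O'Leary \cite{OL}, and under a Kato condition to Zhang \cite{Zhang}; Kukavica \cite{Kuk} also approached partial regularity through Morrey decay. We prove the forms of these facts that we need. Our contribution is to combine them so that \eqref{eq:decay} closes by itself.

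Section \ref{sec2} contains the definitions and three linear lemmas. Proposition \ref{decay} is proved in Section \ref{sec3}, and Theorem \ref{main} in Section \ref{sec4}.

\medskip
\noindent{\bf Notations:} For $z=(x,t)$ and $\zeta=(y,s)$, the parabolic distance is
$$d(z,\zeta)=|x-y|+|t-s|^{1/2}.$$
The operators $\nabla$, $\Div$, $\curl$ and $\Delta$ act in space. The letter $C$ denotes absolute constants, not necessarily the same at each occurrence.

\section{Preliminaries}\label{sec2}

We first record an interior estimate for homogeneous Stokes flows which does not involve their pressure.

\begin{lemma}\label{stokes}
Let $w\in L^1(Q(1))$ satisfy $\Div w=0$ and $\curl(w_t-\Delta w)=0$ in distributions. Then, for a.e. $t\in(-9/16,0)$,
$$
\big\||w(t)|+|\nabla w(t)|+|\Delta w(t)|\big\|_{L^\infty(B(3/4))}\le C\|w(t)\|_{L^1(B(1))}+C\|w\|_{L^1(Q(1))}.
$$
In particular, if $w\in L^{\infty,1}(Q(1))$, then $w$, $\nabla w$ and $\Delta w$ are bounded in $Q(3/4)$ and, by translation and scaling, locally bounded in $Q(1)$.
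\end{lemma}

\begin{proof}
The field $\Delta w=-\curl\curl w$ solves the heat equation, so it is smooth. Let $\Gamma$ be the heat kernel, extended by zero to negative times, and put $\Gamma_z(\zeta)=\Gamma(z-\zeta)$. Fix a smooth function $\chi$ on $Q(1)$ which equals $1$ on $Q(5/6)$ and $0$ outside $Q(6/7)$. For $z\in Q(4/5)$, the usual representation of caloric functions gives
$$
\Delta w(z)=\iint k_z\,\Delta w=\iint w\,\Delta k_z,\qquad k_z=(\partial_s\chi+\Delta\chi)\Gamma_z+2\nabla\chi\cdot\nabla\Gamma_z .
$$
The support of $k_z\in C_0^\infty(Q(1))$ stays a fixed distance away from $z$, so $|\Delta k_z|\le C$. Thus $|\Delta w|\le C\|w\|_{L^1(Q(1))}$ in $Q(4/5)$. It remains to apply, at a.e. time, the interior estimate for the Poisson equation
\[
\|w(t)\|_{W^{1,\infty}(B(3/4))}\le C\|w(t)\|_{L^1(B(4/5))}+C\|\Delta w(t)\|_{L^\infty(B(4/5))}.\qedhere
\]
\end{proof}

In the rest of this section, $(u,\Pi)$ is a \emph{weak solution} in $Q(1)$. By this we mean that $u\in L^{\infty,2}(Q(1))$, $\nabla u\in L^2(Q(1))$, $\Pi$ is a distribution, and \eqref{NS} holds in distributions. The Sobolev inequality gives $u\in L^{10/3}(Q(1))$.

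We call $(v,P)\in L^{\infty,1}(Q(1))\times L^{3/2}(Q(1))$ a \emph{Stokes pair} for $u$ if
\begin{equation}\label{pair}
v_t-\Delta v+\nabla P=-u\cdot\nabla u,\qquad \Div v=0\qquad\text{in }Q(1).
\end{equation}
Lemma \ref{stokes} then applies to $w=u-v$. Hence $v\in L^{10/3}_{\rm loc}$ and $\nabla v\in L^2_{\rm loc}$, and we may define the distribution
\begin{equation}\label{D}
D(v,P)=(\partial_t-\Delta)|v|^2+2|\nabla v|^2+\Div\big(|v|^2u+2Pv\big)+2v\cdot(u\cdot\nabla w).
\end{equation}

\begin{definition}\label{suitable}
A weak solution is \emph{suitable} if the local energy inequality $D(v,P)\le0$ holds in $Q(1)$ for at least one Stokes pair $(v,P)$.
\end{definition}

This notion is preserved by restriction to a subcylinder $Q((x_0,t_0),r)$ followed by the scaling $u\mapsto ru(x_0+rx,t_0+r^2t)$. It includes both of the usual definitions.
\begin{enumerate}[(1)]
\item If $\Pi\in L^{3/2}(Q(1))$, then $(u,\Pi)$ is a Stokes pair, and $D(u,\Pi)\le0$ is the classical local energy inequality.
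\item Wolf's formulation, adopted in \cite{JWZ}, starts from a decomposition $\nabla\Pi=\partial_t\nabla\Pi_h+\nabla\Pi_1+\nabla\Pi_2$ with $\Delta\Pi_h=0$, $\nabla\Pi_h\in L^{\infty,2}$, $\Pi_1\in L^2$ and $\Pi_2\in L^{3/2}$. Thus $(u+\nabla\Pi_h,\Pi_1+\Pi_2)$ is a Stokes pair. Wolf's local energy inequality is $D(u+\nabla\Pi_h,\Pi_1+\Pi_2)\le0$; see its statement in \cite{Kwon} or \cite{LWZ}.
\end{enumerate}
The next lemma allows us to use whichever pair is most convenient.

\begin{lemma}\label{defect}
The distribution $D(v,P)$ is the same for all Stokes pairs for $u$.
\end{lemma}

\begin{proof}
Write $N=u\cdot\nabla u\in L^1(Q(1))$ and $L(v,P)=(\partial_t-\Delta)|v|^2+2|\nabla v|^2+2\Div(Pv)$. Since $w$ and $\nabla w$ are locally bounded, the product rule gives
$$
\Div\big((|v|^2-|u|^2)u\big)=u\cdot\nabla\big(|w|^2-2u\cdot w\big)=-2w\cdot N-2v\cdot(u\cdot\nabla w).
$$
Therefore
\begin{equation}\label{D2}
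D(v,P)=L(v,P)+\Div(|u|^2u)-2(u-v)\cdot N.
\end{equation}

Let $(v+b,P+q)$ be another Stokes pair, so that $b_t-\Delta b+\nabla q=0$ and $\Div b=0$. By Lemma \ref{stokes}, $b$, $\nabla b$ and $\Delta b$ are locally bounded. The function $q\in L^{3/2}$ is harmonic in space, so $\nabla q$, and with it $b_t$, lies in $L^{3/2}_{\rm loc}$. As $v\in L^3_{\rm loc}$, we may multiply the equation for $b$ by $b$ and by $v$. By mollification, we may also test \eqref{pair} with $\varphi b$ for $\varphi\in C_0^\infty(Q(1))$. The first operation gives $L(b,q)=0$, and the other two add up to
$$
(\partial_t-\Delta)(v\cdot b)+2\nabla v:\nabla b+\Div(Pb+qv)=-b\cdot N .
$$
Expanding the squares, we find $L(v+b,P+q)=L(v,P)-2b\cdot N$. The last term in \eqref{D2} changes by $+2b\cdot N$, so $D(v+b,P+q)=D(v,P)$.
\end{proof}

Our pair is built from two classical facts. The Riesz transforms $R_i$ are bounded on $L^a(\R^3)$ for $1<a<\infty$ \cite[Chapters II--III]{Stein}. If $\mathbb P$ is the Leray projection on $\R^3$, then $e^{t\Delta}\mathbb P\Div$ is a convolution whose kernel is bounded by $C(|x|+\sqrt t)^{-4}$ \cite[Proposition 11.1]{LR}.

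\begin{lemma}\label{oseen}
There is a Stokes pair $(v,P)$ for $u$ such that
\begin{gather}
|v(z)|\le C\iint_{Q(1)}\frac{|u(\zeta)|^2}{d(z,\zeta)^4}\,d\zeta\qquad\text{for a.e. }z\in Q(1),\label{point}\\
\|v\|_{L^{20/7,10/7}(Q(1))}+\|P\|_{L^{10/7}(Q(1))}\le C\|u\|^2_{L^{20/7}(Q(1))}.\label{quad}
\end{gather}
\end{lemma}

\begin{proof}
Let $F$ be equal to $u\otimes u$ in $Q(1)$ and to zero elsewhere, and set
$$
v(t)=-\int_{-1}^te^{(t-s)\Delta}\mathbb P\Div F(s)\,ds,\qquad P=\sum_{i,j}R_iR_jF_{ij}.
$$
Since $\mathbb P\Div F=\Div F+\nabla P$, this pair solves \eqref{pair}. The boundedness of the Riesz transforms gives $P\in L^{3/2}$ and the estimate of $P$ in \eqref{quad}. The kernel bound gives \eqref{point}. Because $\int_{\R^3}(|x|+|t|^{1/2})^{-4}dx=C|t|^{-1/2}$, it follows that
$$
\|v(t)\|_{L^a(B(1))}\le C\int_{-1}^0|t-s|^{-1/2}\|u(s)\|^2_{L^{2a}(B(1))}\,ds,\qquad a\ge1.
$$
The case $a=1$ shows that $v\in L^{\infty,1}(Q(1))$. For $a=10/7$, Young's convolution inequality in time yields the estimate of $v$ in \eqref{quad}, since $|t|^{-1/2}\in L^{20/13}(-1,1)$ and $1+\frac7{20}=\frac{13}{20}+\frac7{10}$.
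\end{proof}

\section{Proof of Proposition \ref{decay}}\label{sec3}

\begin{proof}
Put $Y=\|u\|_{L^{20/7}(Q(1))}\le1$. Let $(v,P)$ be the pair of Lemma \ref{oseen} and let $w=u-v$. By \eqref{quad}, we have $\|w\|_{L^{20/7,1}(Q(1))}\le CY$. Lemma \ref{stokes} therefore gives
\begin{equation}\label{w}
\big\||w|+|\nabla w|\big\|_{L^{20/7,\infty}(Q(3/4))}\le CY,\qquad\text{and so}\qquad \|v\|_{L^{20/7}(Q(3/4))}\le CY .
\end{equation}

Fix a smooth function $\phi$ on $Q(1)$ with $0\le\phi\le1$, equal to $1$ on $Q(1/2)$ and to $0$ outside $Q(2/3)$. Set $V=\phi^2v$. Then $V\in L^{10/3}(Q(1))$, because $w$ is bounded in $Q(3/4)$. By Lemma \ref{defect}, $D(v,P)\le0$. We test this inequality with $\phi^4$ times a cut-off in time that tends to the indicator of $(-1,t)$. For a.e. $t$, the result is
\begin{align*}
&\int_{B(1)}(\phi^4|v|^2)(t)+2\int_{-1}^t\!\int_{B(1)}\phi^4|\nabla v|^2\\
&\qquad\le\int_{-1}^t\!\int_{B(1)}\Big[|v|^2(\partial_s+\Delta)\phi^4+\big(|v|^2u+2Pv\big)\cdot\nabla\phi^4-2\phi^4v\cdot(u\cdot\nabla w)\Big].
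\end{align*}
All derivatives of $\phi^4$ occurring here are bounded by $C\phi^2$, and $|\nabla V|^2\le2\phi^4|\nabla v|^2+C|V||v|$. Together with the Sobolev inequality, this yields
$$
\|V\|^2_{L^{10/3}(Q(1))}\le C\|V\|^2_{L^{\infty,2}(Q(1))}+C\|\nabla V\|^2_{L^2(Q(1))}\le C\iint_{Q(3/4)}|V|\,G,
$$
where
$$G=|v|+|P|+|u|\big(|v|+|\nabla w|\big).$$
We estimate the first two terms of $G$ by \eqref{quad} and the last by \eqref{w}, obtaining $\|G\|_{L^{10/7}(Q(3/4))}\le CY^2$. The exponents $10/3$ and $10/7$ are conjugate, so
\begin{equation}\label{v}
\|v\|_{L^{10/3}(Q(1/2))}\le\|V\|_{L^{10/3}(Q(1))}\le CY^2 .
\end{equation}
For $\theta\le1/2$, we conclude from \eqref{w} and \eqref{v} that
\[
\|u\|_{L^{20/7}(Q(\theta))}\le|B(\theta)|^{7/20}\|w\|_{L^{20/7,\infty}(Q(3/4))}+C\|v\|_{L^{10/3}(Q(1/2))}\le C\theta^{21/20}Y+CY^2.\qedhere
\]
\end{proof}

\section{Induction arguments and proof of Theorem \ref{main}}\label{sec4}

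To pass from decay to boundedness we use the following variant of Schur's test, in the spirit of Khas'minskii's lemma for Kato class potentials.

\begin{lemma}\label{absorb}
Let $\mu$ be a finite measure, let $k(z,\zeta)=k(\zeta,z)\ge0$ be measurable, and write $Tf(z)=\int k(z,\zeta)f(\zeta)\,d\mu(\zeta)$. Suppose that $T1\le1/2$. If $0\le f\in L^1(\mu)$ and $f\le M+Tf$ $\mu$-a.e. for a constant $M\ge0$, then $f\le2M$ $\mu$-a.e.
\end{lemma}

\begin{proof}
Let $g=(f-2M)_+$. Then $f\le M+T(2M+g)\le2M+Tg$, so $g\le Tg$. By symmetry,
$$
\int g\,d\mu\le\int Tg\,d\mu=\int g\,T1\,d\mu\le\frac12\int g\,d\mu<\infty .
$$
Hence $g=0$ $\mu$-a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\Omega=Q(1/2)$ and $Y(z,r)=r^{-3/4}\|u\|_{L^{20/7}(Q(z,r))}$.

\medskip
\noindent\emph{Step 1: decay.} Let $z\in\overline\Omega$ and $r\le1/2$, so that $Q(z,r)\subset Q(1)$. After scaling, Proposition \ref{decay} reads
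$$
Y(z,\theta r)\le C_0\big(\theta^{3/10}+\theta^{-3/4}Y(z,r)\big)Y(z,r)\qquad\text{whenever }Y(z,r)\le1 .
$$
Fix $\theta\le1/2$ with $C_0\theta^{3/10}\le1/4$, and let $\varepsilon\le1/2$ satisfy $2\varepsilon C_0\theta^{-3/4}\le1/4$. By \eqref{small}, $Y(z,1/2)\le2\varepsilon$. Induction then gives $Y(z,\theta^n/2)\le2^{1-n}\varepsilon$ for all $n\ge0$. Defining $\alpha>0$ by $\theta^\alpha=1/2$, we obtain
\begin{equation}\label{morrey}
Y(z,r)\le C\varepsilon r^\alpha,\qquad z\in\overline\Omega,\quad 0<r\le1/2 .
\end{equation}

\medskip
\noindent\emph{Step 2: two potentials.} For $z=(x,t)\in\Omega$, put $\Omega_r=\{\zeta\in\Omega:d(z,\zeta)<r\}$. This set is contained in $Q(z',2r)$, where $z'=(x,\min\{t+r^2,0\})\in\overline\Omega$. Hence $\|u\|_{L^{20/7}(\Omega_r)}\le C\varepsilon r^{3/4+\alpha}$, by \eqref{morrey} when $r\le1/4$ and by \eqref{small} when $1/4<r\le2$. H\"older's inequality gives
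$$
r^{-4}\iint_{\Omega_r}|u|\le C\varepsilon r^{\alpha},\qquad r^{-3}\iint_{\Omega_r}|u|^2\le C\varepsilon^2r^{2\alpha}.
$$
Summing over the shells $\Omega_r\setminus\Omega_{r/2}$ with $r=2,1,\frac12,\dots$, we get
\begin{equation}\label{kato}
\iint_\Omega\frac{|u(\zeta)|}{d(z,\zeta)^4}\,d\zeta\le C\varepsilon,\qquad \iint_\Omega\frac{|u(\zeta)|^2}{d(z,\zeta)^3}\,d\zeta\le C\varepsilon^2,\qquad z\in\Omega .
\end{equation}

\medskip
\noindent\emph{Step 3: boundedness.} Apply Lemma \ref{oseen}, rescaled to $\Omega$, and write $u=w+v$ there. Since $w\in L^{\infty,1}(\Omega)$, Lemma \ref{stokes} shows that $M_0=\|w\|_{L^\infty(Q(3/8))}$ is finite. By \eqref{point}, there is an absolute constant $C_1$ such that
\begin{equation}\label{upoint}
|u(z)|\le M_0+C_1\iint_\Omega\frac{|u(\zeta)|^2}{d(z,\zeta)^4}\,d\zeta\qquad\text{for a.e. }z\in Q(3/8).
\end{equation}
Let $\psi(x,t)=\phi(2x,4t)$, with $\phi$ as in Section \ref{sec3}. Then $\psi=1$ on $Q(1/4)$, $\psi=0$ on $\Omega\setminus Q(3/8)$, and $\psi(z)\le\psi(\zeta)+Cd(z,\zeta)$ for $z,\zeta\in\Omega$. Multiply \eqref{upoint} by $\psi(z)$ and use the second bound in \eqref{kato}. For $f=\psi|u|$, this gives
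$$
f(z)\le M_0+C\varepsilon^2+\iint_\Omega\frac{C_1}{d(z,\zeta)^4}\,f(\zeta)\,|u(\zeta)|\,d\zeta\qquad\text{for a.e. }z\in\Omega .
$$
We apply Lemma \ref{absorb} on $\Omega$ with $d\mu=|u|\,d\zeta$ and $k=C_1d^{-4}$. We have $f\in L^1(\mu)$ because $u\in L^2(\Omega)$. The first bound in \eqref{kato} gives $T1\le1/2$ as soon as $\varepsilon$ is smaller than an absolute constant. It follows that $f\le2(M_0+C\varepsilon^2)$ almost everywhere on $\{u\ne0\}$, while $f=0$ on $\{u=0\}$. Since $f=|u|$ in $Q(1/4)$, we conclude that $u\in L^\infty(Q(1/4))$.
\end{proof}

\end{document}
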